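# Strict exponent inequalities for long-range percolation below the upper critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** In long-range percolation on $\mathbb Z^d$ with kernel $\|x-y\|^{-d-\alpha}$ and $d/3<\alpha<1$, we show that the percolation probability at distance $t$ above the critical point is at least $ct^{1-\varepsilon}$, for some $\varepsilon>0$. Thus the mean-field bound $\beta\le 1$ is strict. We also show that the inequalities $\gamma\le\delta-1$ and $\Delta\le\delta$ are strict. No small parameter is needed, and for $d=1$ the results cover every $\alpha\in(1/3,1)$. For $1\le\alpha<d<3\alpha$ they hold under Hutchcroft's correlation length condition. The main step shows that the martingale density of a critical cluster conditioned to be large has polynomially small increments along a suitable exploration.

## 1 Introduction

In **long-range percolation** on $\mathbb Z^d$, distinct vertices $x,y$ are joined by an open edge with probability $1-e^{-\lambda J(x,y)}$, independently for different pairs. Here
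$$J(x,y)=\|x-y\|^{-d-\alpha}$$
for a fixed norm $\|\cdot\|$. We always take $0<\alpha<d$. The critical point $\lambda_c$ then lies in $(0,\infty)$, and there is no infinite cluster at $\lambda_c$ [Ber02]. Write $K$ for the cluster of the origin, $\theta(\lambda)=\mathbb P_\lambda(|K|=\infty)$ and $\chi(\lambda)=\mathbb E_\lambda|K|$. The exponents $\beta,\gamma,\delta$ are defined, when they exist, by
$$\theta(\lambda_c+t)=t^{\beta+o(1)},\qquad \chi(\lambda_c-t)=t^{-\gamma+o(1)},\qquad \mathbb P_{\lambda_c}(|K|\ge m)=m^{-1/\delta+o(1)}.$$

The **mean-field bound** $\theta(\lambda_c+t)\ge ct$, or $\beta\le1$, holds in every dimension [CC86, AB87]. It is attained under the triangle condition [BA91], which holds for our model when $\alpha<\min\{d/3,1\}$ [Hut24]. Below the **upper critical dimension** $\min\{3\alpha,6\}$, one expects $\beta<1$. For nearest-neighbour percolation in the plane, this is a theorem of Kesten and Zhang [KZ87], whose proof relies on planarity.

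Long-range percolation below its upper critical dimension is now well understood at the critical point itself. Hutchcroft [Hut25] proved that, for $d/3<\alpha<1$, the two-point exponent $\eta_0$ and the volume exponent are
$$2-\eta_0=\alpha,\qquad \delta=\frac{d+\alpha}{d-\alpha}.\tag{1.1}$$
He obtained the same values for larger $\alpha$ under a condition (CL), recalled in Section 1.4, which he uses to define the effectively long-range regime. These results do not determine the near-critical exponents. Newman's inequality $\beta\ge2/\delta$ [New87] bounds $\beta$ from the other side. As far as we know, the literature contains no improvement on the linear lower bound for $\theta$ in this model.

### 1.1 The density of the infinite cluster

**Theorem 1.1.** *Suppose that $d/3<\alpha<1$ or, more generally, that $d/3<\alpha<d$ and (CL) holds. There exist $\varepsilon,c>0$ such that*
$$\theta(\lambda_c+t)\ge c\,t^{1-\varepsilon}\qquad\text{for all }t\in(0,1].$$

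The theorem is unconditional for $d=1$, $1/3<\alpha<1$ and for $d=2$, $2/3<\alpha<1$. In one dimension, together with [Hut24], it decides whether $\beta=1$ for every $\alpha\in(0,1)$ other than the borderline value $1/3$. The proof gives no useful value of $\varepsilon$, and we do not show that $\beta$ exists.

The conclusion is not a formal consequence of (1.1). Level sets of the Gaussian free field on the metric graph of $\mathbb Z^3$ have the exponents (1.1) with $d=3$ and $\alpha=2$, yet their percolation probability vanishes linearly [DPR23, DPR24].

Our proof studies the conditional probability of a far connection, divided by its unconditional value. This is a mean-one martingale. Its limiting version is the density of Kesten's Incipient Infinite Cluster [Kes86], and Hammond, Pete and Schramm [HPS15] used it to build a local time for dynamical percolation. We follow the martingale along an exploration of $K$. Its increments are always at most one, which is in essence Vanneuville's observation [Van23] and yields the mean-field bound. We show that, in a suitable order of exploration, almost all increments are polynomially smaller. A relative entropy estimate then gives Theorem 1.1. Relative entropy was used to prove mean-field bounds by Dewan and Muirhead [DM21].

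A linear upper bound on $\theta$ is the criterion by which Häggström, Peres and Steif [HäPS97] rule out exceptional times in dynamical percolation. By Theorem 1.1, that criterion fails here.

**Question 1.2.** Does critical dynamical long-range percolation have exceptional times when $d/3<\alpha<1$?

### 1.2 The subcritical side

Let $\Delta$ be the exponent for which the characteristic cluster volume at $\lambda_c-t$ is $t^{-\Delta+o(1)}$. The inequalities $\gamma\le\delta-1$ and $\Delta\le\delta$ hold in general [Hut20], and both are equalities in mean-field theory. The same estimate on increments shows that they are strict in our setting.

**Theorem 1.3.** *Under the hypotheses of Theorem 1.1, let $\delta=(d+\alpha)/(d-\alpha)$. There exist $\varepsilon,c,C>0$ such that, for all small $t>0$ and all $m\ge1$,*
$$\chi(\lambda_c-t)\le C\,t^{-(\delta-1)+\varepsilon},\qquad \mathbb P_{\lambda_c-t}(|K|\ge m)\le 2\exp\big(-c\,t^{\delta-\varepsilon}m\big).$$

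By the relation $\gamma=\alpha\nu$ of [Hut25], the correlation length exponent, if it exists, therefore satisfies $\nu<2/(d-\alpha)$.

### 1.3 Structure of the paper

The remainder of this introduction states the estimates that we take from the literature. Section 2 defines the exploration and states the key estimate, Proposition 2.2. Section 3 deduces Theorem 1.1 from it, and Section 4 proves it. Section 5 proves Theorem 1.3.

### 1.4 Notation and percolation background

Set
$$D=\frac{d+\alpha}2,\qquad \kappa=\frac{d-\alpha}2,\qquad\text{so that}\qquad D-\kappa=\alpha,\quad D/\kappa=\delta .$$
Let $B(x,r)$ be the closed ball of radius $r$ around $x$. Constants $c,C$ depend only on $d$, $\alpha$ and the norm, and may change from line to line.

**The cut-off model.** Let $J_r(x,y)=(\|x-y\|^{-d-\alpha}-r^{-d-\alpha})_+$, and let $\mathbb E_{\lambda,r}$ denote expectation in the model with this kernel. Condition **(CL)** says that for each $p>0$ there is $C_p$ such that
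$$\mathbb E_{\lambda_c,r}\sum_{x\in K}\|x\|^p\le C_p\,r^p\,\mathbb E_{\lambda_c,r}|K|\qquad\text{for all }r\ge1.$$

**Critical estimates.** We use three results of Hutchcroft.

1. For $r\ge1$, we have $\mathbb E_{\lambda_c}|K\cap B(0,r)|\le Cr^\alpha$ [Hut22].
2. Condition (CL) holds whenever $\alpha<1$ [Hut25].
3. If (CL) holds and $d<3\alpha$, then $\mathbb P_{\lambda_c}(|K|\ge m)\asymp m^{-\kappa/D}$ [Hut25]. For $\alpha<1$, this is Theorem II.1.1 there.

From now on, we assume the hypotheses of Theorem 1.1. The third result gives $\chi(\lambda_c)=\infty$ and, for all $m>0$,
$$\mathbb P_{\lambda_c}(|K|\ge m)\le Cm^{-\kappa/D},\qquad \mathbb E_{\lambda_c}\big[|K|\wedge m\big]\le Cm^{\alpha/D}.\tag{1.2}$$
By (CL) with $p=1$ and Markov's inequality, at least half of $\mathbb E_{\lambda_c,r}|K|$ comes from $B(0,Cr)$. Hence $\mathbb E_{\lambda_c,r}|K|\le Cr^\alpha$, by the first result. Using (CL) with $p=d$, we get
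$$\mathbb E_{\lambda_c,r}\sum_{x\in K}\big(1+\|x\|/r\big)^d\le Cr^\alpha .\tag{1.3}$$
By monotonicity, (1.2) and (1.3) also hold for $\lambda\le\lambda_c$, and for percolation restricted to any set of vertices.

**The ghost field.** For $h>0$, colour each vertex green with probability $1-e^{-h}$, independently of everything else. Given the edges, $K$ contains a green vertex with probability
$$f=1-e^{-h|K|}.$$
We write $M=M(\lambda,h)=\mathbb E_\lambda f$. By (1.2),
$$M(\lambda_c,h)\le Ch^{\kappa/D}.\tag{1.4}$$
Since $\chi(\lambda_c)=\infty$, we have $M(\lambda_c,h)/h\to\infty$ as $h\downarrow0$.

## 2 The exploration and its martingale

In this section, $0<\lambda\le\lambda_c$, so that $K$ is almost surely finite.

### 2.1 Splitting edges into levels

Let $L\ge10$ be a constant, to be chosen in Section 4.4. Put
$$\rho_j=L^j,\qquad R_j=\rho_{j+1}/10,\qquad m_j=\rho_{j-1}^D .$$
Write $J=\sum_{j\ge1}J^{(j)}$, where $J^{(1)}=J_{\rho_1}$ and $J^{(j)}=J_{\rho_j}-J_{\rho_{j-1}}$ for $j\ge 2$.

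We replace the edge between $x$ and $y$ by parallel edges, one of **level** $j$ for each $j$ with $J^{(j)}(x,y)>0$. Such an edge $e$ has weight $J_e=J^{(j)}(x,y)$ and is open with probability $p_e=1-e^{-\lambda J_e}$, independently of the others. This does not change the law of the clusters.

Edges of level at most $j$ have length at most $\rho_j$, and they form the model cut off at $\rho_j$. For every vertex $x$ and every $j\ge0$,
$$\sum_{e\ni x:\ \mathrm{level}(e)>j}J_e\le C\rho_j^{-\alpha},\tag{2.1}$$
with $C$ independent of $L$. Also, if $j\ge1$ and $0<\|x-y\|\le\rho_{j+1}/2$, then
$$J^{(j+1)}(x,y)=\max\{\|x-y\|,\rho_j\}^{-2D}-\rho_{j+1}^{-2D}\ge\rho_{j+1}^{-2D}.\tag{2.2}$$

### 2.2 Exploring low levels first

Fix an enumeration of the edges. Initially, no vertex is discovered and no edge is examined. For an undiscovered vertex $o$, define a procedure recursively.

- $\mathsf{Explore}(0,o)$ discovers $o$.
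- For $j\ge1$, $\mathsf{Explore}(j,o)$ first calls $\mathsf{Explore}(j-1,o)$. Then, as long as some unexamined edge of level $j$ joins a vertex discovered during the present call to an undiscovered vertex, it examines the first such edge. If that edge is open, it calls $\mathsf{Explore}(j-1,u)$, where $u$ is the undiscovered endpoint.

We say that $\mathsf{Explore}(j,o)$ is a **call of level** $j$ with **root** $o$. The calls of level $j-1$ that it makes are its **subcalls**. The following properties are immediate by induction on $j$.

**(E1)** When a call of level $j$ begins, no edge within the set $U$ of undiscovered vertices has been examined. The call discovers the cluster of its root in $U$ formed by edges of level at most $j$. When it ends, every edge of level at most $j$ from this cluster to the rest of $U$ has been found closed.

**(E2)** While a call of level $j$ is running, all edges of higher level from the vertices it has discovered to undiscovered vertices are unexamined.

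Since $\mathsf{Explore}(j+1,0)$ begins with $\mathsf{Explore}(j,0)$, these procedures combine into one infinite exploration. It discovers $K$, and it eventually examines every edge leaving $K$.

Let $e_i$ be the edge examined at step $i\ge1$. Let $k_i$ be its level, $v_i$ its discovered endpoint and $y_i$ its undiscovered endpoint. Write $p_i=p_{e_i}$, and let $\omega_i\in\{0,1\}$ be the state of $e_i$. Let $\mathcal F_i=\sigma(\omega_1,\dots,\omega_i)$, and let $K_i$ be the discovered set after step $i$, with $K_0=\{0\}$. The edge $e_i$ is $\mathcal F_{i-1}$-measurable.

### 2.3 The increments

The martingale $Z_i=\mathbb E[f\mid\mathcal F_i]$ starts at $M$ and converges to $f$. Its increments are
$$Z_i-Z_{i-1}=(\omega_i-p_i)\,I_i,$$
where $I_i$ is the conditional probability, given $\mathcal F_{i-1}$, that $e_i$ is pivotal for the event that $K$ contains a green vertex.

**Lemma 2.1.** *We have $I_i\le M\,\mathbb E[1-f\mid\mathcal F_{i-1},\,\omega_i=0]\le M$.*

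**Proof.** Condition on $\mathcal F_{i-1}$ and on $\omega_i=0$, and reveal the cluster $K$ together with its colours. For $e_i$ to be pivotal, $K$ must contain no green vertex, and $y_i$ must be connected to a green vertex in $\mathbb Z^d\setminus K$. Nothing has been revealed within $\mathbb Z^d\setminus K$, so the latter event has conditional probability at most $M$. ∎

The key estimate says that this bound can be improved by a power at nearly every step.

**Proposition 2.2 (Small increments).** *There exist $L\ge10$, $\eta\in(0,\kappa/16)$ and $n_0$ with the following property. Let $r=L^n$ with $n\ge n_0$. Let $\lambda\in[\lambda_c/2,\lambda_c]$, $h>0$ and $\mu\ge\max\{M(\lambda,h),\,hr^\alpha\}$. Then*
$$\mathbb E_\lambda\sum_{i\ge1}p_i\,\mathbf 1\big\{|K_{i-1}|\le r^D,\ I_i>\mu r^{-\eta}\big\}\le r^{\kappa/2}.$$

For comparison, at $\lambda_c$ the same sum without the restriction on $I_i$ is of order $r^\alpha$.

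## 3 The mean-field bound is not sharp

In this section, we prove Theorem 1.1, assuming Proposition 2.2. The symbols $\mathbb P$ and $\mathbb E$ refer to $\lambda=\lambda_c$. Set
$$N_i=Z_i/M,\qquad \xi_i=I_i/M\le1 .$$
Then $N$ is a positive martingale with $N_0=1$ and increments at most one.

Let $\mathbb Q$ be the law of $(\omega_i)_{i\ge1}$ size-biased by $f$. Its density on $\mathcal F_i$ is $N_i$, and therefore
$$q_i:=\mathbb Q(\omega_i=1\mid\mathcal F_{i-1})=p_i+p_i(1-p_i)\,\frac{\xi_i}{N_{i-1}} .$$
Write $\mathrm{kl}(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p}$, and put $H_i=N_{i-1}\,\mathrm{kl}(q_i,p_i)$. With $\varphi(x)=x\log x$, we have
$$H_i=\mathbb E[\varphi(N_i)\mid\mathcal F_{i-1}]-\varphi(N_{i-1})\le\frac{p_i(1-p_i)\,\xi_i^2}{N_{i-1}},\tag{3.1}$$
where the inequality is $\mathrm{kl}(q,p)\le(q-p)^2/(p(1-p))$.

To make the cluster large, $\mathbb Q$ biases each edge by a relative amount of order $\xi_i/N_{i-1}$. At parameter $\lambda_c(1+s)$, a bias of size $s$ is already present. The next lemma says that only the larger biases cost entropy.

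**Lemma 3.1 (Paying for large biases).** *For $s\in(0,1]$, let*
$$\mathcal H(h,s)=\mathbb E\sum_{i\ge1}H_i\,\mathbf 1\{\xi_i>sN_{i-1}\}.$$
*Then $\theta(\lambda_c(1+s))\ge\frac12\exp\big(-\limsup_{h\downarrow0}\mathcal H(h,s)\big)$.*

**Proof.** Let $p_i^+$ be the probability that $e_i$ is open at parameter $\lambda^+=\lambda_c(1+s)$. By concavity of $u\mapsto1-e^{-u}$,
$$p_i^+-p_i=(1-p_i)\big(1-e^{-s\lambda_cJ_{e_i}}\big)\ge s\,p_i(1-p_i).$$
Thus $q_i>p_i^+$ implies $\xi_i>sN_{i-1}$.

Realize percolation at $\lambda^+$ by independent uniform labels $U_e$. Run the exploration with
$$\omega_i=\mathbf 1\{U_{e_i}\le q_i\wedge p_i^+\},$$
where $e_i$ and $q_i$ are computed from the previous outcomes. Call the resulting law $\widetilde{\mathbb P}$. Every discovered vertex belongs to the cluster of the origin at $\lambda^+$. Hence, for all $\ell$ and $m$,
$$\widetilde{\mathbb P}(|K_\ell|\ge m)\le\mathbb P_{\lambda^+}(|K|\ge m).$$

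By the chain rule, the relative entropy of $\mathbb Q$ with respect to $\widetilde{\mathbb P}$ on $\mathcal F_\ell$ is $\mathbb E_{\mathbb Q}\sum_{i\le\ell}\mathrm{kl}(q_i,q_i\wedge p_i^+)$. The $i$th term vanishes unless $q_i>p_i^+$, and in that case it is at most $\mathrm{kl}(q_i,p_i)$. So this entropy is at most $\mathcal H(h,s)$. The entropy inequality for events gives
$$\mathbb Q(|K_\ell|\ge m)\,\log\frac1{\mathbb P_{\lambda^+}(|K|\ge m)}\le\mathcal H(h,s)+\log2 .$$
Let $\ell\to\infty$. Then let $h\downarrow0$, noting that $\mathbb Q(|K|<m)\le hm/M\to0$. Finally, let $m\to\infty$. ∎

**Lemma 3.2 (Occupation bounds).** *For every $a\ge1$ and every stopping time $\tau$,*
$$\mathbb E\sum_{i\ge1}H_i\,\mathbf 1\{N_{i-1}\le a\}\le1+\log(a+1),\tag{3.2}$$
$$\mathbb E\sum_{i>\tau}p_i(1-p_i)\,\xi_i^2\,\mathbf 1\{N_{i-1}\le a\}\le(a+1)^2\,\mathbb P(\tau<\infty).\tag{3.3}$$

**Proof.** If $N_{i-1}\le a$, then $N_i\le a+1$.

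Let $\psi$ equal $\varphi$ on $[0,a+1]$, and continue it along its tangent beyond $a+1$. Since $\psi$ is convex, $\psi(N_i)$ is a submartingale. By (3.1), its conditional increment equals $H_i$ whenever $N_{i-1}\le a$. Moreover, $\psi(1)=0$ and $\psi(x)\le(1+\log(a+1))\,x$. This proves (3.2).

For (3.3), use the convex function $x\mapsto((a+1-x)_+)^2$ in the same way, starting at time $\tau$. It takes values in $[0,(a+1)^2]$. Its conditional increment equals $p_i(1-p_i)\xi_i^2$ whenever $N_{i-1}\le a$. ∎

**Proof of Theorem 1.1, assuming Proposition 2.2.** Let $s$ be small. Choose the least $n$ such that $r=L^n$ satisfies $r^{\kappa-\eta}\ge1/s$, and put
$$a=r^{-\eta}/s .$$
By minimality, $a\ge L^{-\kappa}r^{\kappa-2\eta}$. So, for small $s$, we have $n\ge n_0$ and $a\ge r^{\kappa/2}$. Take $h$ so small that $M\ge hr^\alpha$. Then Proposition 2.2 applies with $\mu=M$.

By (3.2), the steps with $N_{i-1}\le a$ contribute at most $1+\log(a+1)$ to $\mathcal H(h,s)$. Every other contributing step satisfies
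$$\xi_i>sa=r^{-\eta},\qquad N_{i-1}<1/s,\qquad H_i\le p_i(1-p_i)\,\xi_i^2/a .$$
By Proposition 2.2, those with $|K_{i-1}|\le r^D$ contribute at most $r^{\kappa/2}/a\le1$.

For the remaining steps, apply (3.3) at height $1/s$, with $\tau$ the first time that $|K_i|>r^D$. By (1.2), their contribution is at most
$$\frac1a\cdot\frac4{s^2}\cdot Cr^{-\kappa}=\frac{4C}{s\,r^{\kappa-\eta}}\le4C .$$

Thus $\mathcal H(h,s)\le\log a+C$ for all small $h$. Lemma 3.1 now yields
$$\theta(\lambda_c(1+s))\ge\frac ca=c\,s\,r^\eta\ge c\,s^{1-\eta/(\kappa-\eta)} .$$
This is the claim for small $t=\lambda_cs$. The rest of the range follows by monotonicity. ∎

## 4 Most increments are small

In this section, we prove Proposition 2.2. Until $L$ is fixed in Section 4.4, all constants are independent of $L$ and of $\lambda\le\lambda_c$.

### 4.1 The skeleton of the argument

For $e_i$ to be pivotal, the cluster of $y_i$ must reach a green vertex while having no other open edge to $K_{i-1}$. Suppose that the call of level $j$ now running has already discovered $m_j$ vertices near $v_i$, and that the cluster of $y_i$ also has $m_j$ vertices nearby. By (E2), the edges of level $j+1$ between these two sets are unexamined. Since $2D=d+\alpha$, their total weight is bounded below independently of $j$. Each such level therefore costs a constant factor in $I_i$.

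We need many such levels. Section 4.2 shows that the explored side usually has enough vertices at a positive fraction of the levels. Section 4.3 shows that the other side, if it is large, usually has enough vertices at nearly all levels. Both estimates lose a constant per level, and taking $L$ large absorbs this loss.

### 4.2 The explored side

Consider a call of level $j\ge1$ with root $o$. One of its subcalls is **early** if, when the subcall begins, the call has discovered fewer than $m_j$ vertices of $B(o,R_j)$.

Each $v\in K$ is discovered during exactly one call of each level. We say that level $j\ge1$ is **good** for $v$ if both of the following hold for the call of level $j$ that discovers $v$:

- the subcall that discovers $v$ is not early;
- $v$ lies within distance $R_j$ of the root of the call.

Let $G_j(v)$ be the number of good levels for $v$ in $\{1,\dots,j\}$.

**Lemma 4.1 (Counting good levels).** *There is a constant $C_1$ such that, for any call of level $n$ and conditionally on the past at its beginning, the set $A$ that it discovers satisfies*
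$$\mathbb E\sum_{v\in A}L^{-\alpha G_n(v)}\le C_1^n .$$

**Proof.** For a call of level $j$ with root $o$ and discovered set $A$, put
$$W=\sum_{v\in A}L^{-\alpha G_j(v)}\big(1+\|v-o\|/R_j\big)^d .$$
Let $w_j$ be the supremum of its conditional expectation over all roots and all pasts. Then $w_0=1$, and it suffices to prove that $w_j\le C_1w_{j-1}$.

Suppose that $v$ is discovered in a subcall with root $u$, and let $\sigma=\|v-o\|/R_j$. Considering the cases $\sigma\le1$ and $\sigma>1$ separately, we find
$$L^{-\alpha\mathbf 1\{j\text{ is good for }v\}}(1+\sigma)^d\le2^d\big(L^{-\alpha}+\mathbf 1\{\text{the subcall is early}\}+\sigma^d\big).$$
Also, $\sigma\le\|u-o\|/R_j+L^{-1}\|v-u\|/R_{j-1}$ and $L^{-d}\le L^{-\alpha}$. Hence the summand of $v$ in $W$ is at most its summand for the subcall, multiplied by
$$4^d\Big(2L^{-\alpha}+\mathbf 1\{\text{the subcall is early}\}+\big(\|u-o\|/R_j\big)^d\Big).\tag{4.1}$$
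The factor (4.1) is known when the subcall begins. So it is enough to show that its sum over all subcalls has bounded expectation.

The first subcall has $u=o$ and contributes a bounded amount. Every other subcall is launched by an open edge of level $j$ from some $z\in A$, and then $\|u-o\|\le\|z-o\|+\rho_j$. When an edge $e$ is examined, it is open with conditional probability $p_e$. By (2.1), these probabilities sum to at most $C\rho_{j-1}^{-\alpha}$ over the edges of level $j$ at any given $z$. Finally, (E1) allows us to apply (1.2) and (1.3) to $A$. We treat the three terms of (4.1) in turn.

First, the expected number of subcalls is at most $1+C\rho_{j-1}^{-\alpha}\,\mathbb E|A|\le CL^\alpha$.

Second, an early subcall can be launched only from one of the first $m_j$ vertices that the call discovers in $B(o,R_j)$, or from a vertex outside this ball. The expected number of such vertices is at most
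$$\mathbb E\big[|A|\wedge m_j\big]+\mathbb E\sum_{z\in A}\big(\|z-o\|/R_j\big)^d\le C\rho_{j-1}^\alpha+CL^{-d}\rho_j^\alpha\le C\rho_{j-1}^\alpha .$$
So the expected number of early subcalls is bounded.

Third, the expected sum of $(\|u-o\|/R_j)^d$ over the subcalls is at most
$$C\rho_{j-1}^{-\alpha}L^{-d}\,\mathbb E\sum_{z\in A}\big(1+\|z-o\|/\rho_j\big)^d\le CL^{\alpha-d}\le C .$$
Together, these bounds prove the lemma. ∎

Now fix $n$, and let $r=\rho_n$. For a step $i$, define the $\mathcal F_{i-1}$-measurable quantity
$$g_i=\#\{j:\ k_i\le j\le n,\ j\text{ is good for }v_i\}.$$

**Corollary 4.2.** *We have*
$$\mathbb E\sum_{i\ge1}p_i\,L^{-\alpha g_i}\,\mathbf 1\{|K_{i-1}|\le r^D\}\le C(n+1)\,C_1^n .$$

**Proof.** If $k_i=k\le n$, then $g_i\ge G_n(v_i)-(k-1)$. By (2.1), the edges of level $k$ at a vertex have total probability at most $CL^{-\alpha(k-1)}$. Those of level greater than $n$ have total probability at most $CL^{-\alpha n}$. Hence, for each $v\in K$,
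$$\sum_{i:\,v_i=v}p_i\,L^{-\alpha g_i}\le C(n+1)\,L^{-\alpha G_n(v)} .$$

If $|K_{i-1}|\le r^D$, then $v_i$ was discovered in a call of level $n$ that began before $r^D$ vertices had been discovered. Apart from the first, each such call is launched by an open edge of level greater than $n$ from one of the first $r^D$ discovered vertices. By (2.1) and (1.2), the expected number of these calls is at most
$$1+Cr^{-\alpha}\,\mathbb E\big[|K|\wedge r^D\big]\le C .$$
Apply Lemma 4.1 to each of them. ∎

### 4.3 The unexplored side

Let $U\subseteq\mathbb Z^d$ and $y\in U$, and consider percolation restricted to $U$. Let $A_j$ be the cluster of $y$ formed by edges of level at most $j$, with $A_0=\{y\}$. Let $A_\infty$ be the full cluster of $y$ in $U$.

Call level $j\ge1$ **thin** if $|A_j\cap B(y,R_j)|<m_j$. Let $T$ be the number of thin levels in $\{1,\dots,n\}$.

**Lemma 4.3 (Large clusters are rarely thin).** *There is a constant $C_2$ such that, for all $U$, $y$ and $n$,*
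$$\mathbb E\big[|A_n|\,L^{\alpha T}\big]\le C_2^n\,\rho_n^\alpha .$$

**Proof.** Put
$$X_j=\sum_{v\in A_j}\big(1+\|v-y\|/R_j\big)^d,\qquad Y_j=\sum_{v\in A_j}\big(\|v-y\|/R_j\big)^d .$$
Write $\mathbb E'$ for conditional expectation given $A_0,\dots,A_{j-1}$. This conditioning concerns only edges of level less than $j$ that touch $A_{j-1}$.

For $u\in U\setminus A_{j-1}$, let $A(u)$ be the cluster of $u$ in $U\setminus A_{j-1}$ formed by edges of level at most $j$. Then $A_j$ is the union of $A_{j-1}$ and the sets $A(u)$, taken over the open edges of level $j$ from $z\in A_{j-1}$ to $u\in U\setminus A_{j-1}$. These edges are conditionally independent of the sets $A(u)$. By (2.1), (1.2) and (1.3),
$$\mathbb E'|A_j|\le CL^\alpha|A_{j-1}|,\qquad \mathbb E'\big[|A_j|\wedge m_j\big]\le C|A_{j-1}| .$$

If $z$ and $u$ are joined by an edge of level $j$ and $v\in A(u)$, then
$$\frac{\|v-y\|}{R_j}\le\frac{10}L\Big(1+\frac{\|z-y\|}{R_{j-1}}\Big)\Big(1+\frac{\|v-u\|}{\rho_j}\Big).$$
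Therefore (2.1) and (1.3) give
$$\mathbb E'Y_j\le L^{-d}X_{j-1}+CL^{-d}\rho_{j-1}^{-\alpha}\rho_j^\alpha X_{j-1}\le CX_{j-1}.$$

We always have $X_j\le2^d(|A_j\cap B(y,R_j)|+Y_j)$. If $j$ is thin, then $|A_j\cap B(y,R_j)|\le|A_j|\wedge m_j$. Consequently,
$$\mathbb E'X_j\le CL^\alpha X_{j-1},\qquad \mathbb E'\big[X_j\mathbf 1\{j\text{ is thin}\}\big]\le CX_{j-1}.$$
It follows that
$$\mathbb E'\big[X_j\,L^{\alpha\mathbf 1\{j\text{ is thin}\}}\big]\le C_2L^\alpha X_{j-1}.$$
Iterate this, using $X_0=1$ and $|A_n|\le X_n$. ∎

### 4.4 Combining the two sides

**Proof of Proposition 2.2.** Let $b=\kappa/(8\alpha)$, and fix $L\ge10$ such that $L^{\kappa/16}\ge\max\{C_1,C_2\}$. By Corollary 4.2, for large $n$,
$$\mathbb E\sum_{i\ge1}p_i\,\mathbf 1\{|K_{i-1}|\le r^D,\ g_i<2bn\}\le C(n+1)\,r^{\kappa/16}\,r^{\kappa/4}\le r^{\kappa/2}.$$
It remains to find $\eta>0$ such that $I_i\le\mu r^{-\eta}$ whenever $g_i\ge2bn$ and $n$ is large.

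Condition on $\mathcal F_{i-1}$, and use the notation of Section 4.3 with $U=\mathbb Z^d\setminus K_{i-1}$ and $y=y_i$. No edge within $U$ has been examined. Let $\mathsf{Green}$ be the event that $A_\infty$ contains a green vertex. Let $\Sigma$ be the total weight of the unexamined edges other than $e_i$ between $K_{i-1}$ and $A_\infty$.

If $e_i$ is pivotal, then closing it separates $y_i$ from $K_{i-1}$. So $\mathsf{Green}$ occurs, and all the edges counted by $\Sigma$ are closed. These edges are independent of the configuration within $U$, whence
$$I_i\le\mathbb E\big[\mathbf 1_{\mathsf{Green}}\,e^{-\lambda\Sigma}\big].\tag{4.2}$$

Suppose that $j\in[k_i,n]$ is good for $v_i$ and is not thin. Since $j\ge k_i$, the call of level $j$ that discovered $v_i$ is still running. Let $o$ be its root. By goodness, $\|v_i-o\|\le R_j$, and this call has discovered a set $S\subseteq B(o,R_j)$ of at least $m_j$ vertices. Also, $\|y_i-v_i\|\le\rho_j\le R_j$, and the set $S'=A_j\cap B(y_i,R_j)$ has at least $m_j$ vertices.

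Every vertex of $S$ is thus within distance $4R_j\le\rho_{j+1}/2$ of every vertex of $S'$. By (E2), the edges of level $j+1$ between $S$ and $S'$ are unexamined. None of them is $e_i$, because $j+1>k_i$. By (2.2), their total weight is at least
$$m_j^2\,\rho_{j+1}^{-2D}=L^{-4D}.$$
Different values of $j$ contribute edges of different levels, so $\Sigma\ge L^{-4D}(g_i-T)$. If $g_i\ge2bn$, then (4.2) and $\mathbb P(\mathsf{Green})\le\mu$ give
$$I_i\le\mu\exp\big(-\tfrac12\lambda_cL^{-4D}bn\big)+\mathbb P(\mathsf{Green},\ T>bn).\tag{4.3}$$

For $\mathsf{Green}$ to occur, either $A_n$ contains a green vertex, or an open edge of level greater than $n$ joins $A_n$ to a vertex that is connected to a green vertex in $U\setminus A_n$. By (2.1) and the hypothesis on $\mu$,
$$\mathbb P(\mathsf{Green}\mid A_0,\dots,A_n)\le|A_n|\big(h+Cr^{-\alpha}M\big)\le C\mu r^{-\alpha}|A_n| .$$
Lemma 4.3 now shows that
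$$\mathbb P(\mathsf{Green},\ T>bn)\le C\mu\,C_2^n\,L^{-\alpha bn}\le C\mu\,r^{-\kappa/16}.$$
Substitute this into (4.3). The proposition follows for any positive
$$\eta<\min\Big\{\frac\kappa{16},\ \frac{\lambda_c\,b}{2L^{4D}\log L}\Big\},$$
provided that $n_0$ is large enough. ∎

## 5 The decay of clusters below the critical point

In this section, we prove Theorem 1.3. The first step is to show that a very small decrease in $\lambda$ reduces $M$ by a power. Let $L$ and $\eta$ be as in Proposition 2.2, and put $\eta'=\eta\alpha/(7D)$.

**Lemma 5.1.** *For large $n$, let $r=L^n$, $h=n^2r^{-D}$ and $t=r^{-\kappa-\eta/2}$. Then*
$$M(\lambda_c-t,h)\le r^{-\kappa-\eta'}.$$

**Proof.** By (1.4), Proposition 2.2 applies with $\mu=Cn^2r^{-\kappa}$ for every $\lambda\in[\lambda_c-t,\lambda_c]$. Put
$$\mathcal I(\lambda)=\sum_eJ_e(1-p_e)\,\mathbb P_\lambda(e\text{ is pivotal}),$$
where pivotality again refers to $K$ containing a green vertex. Russo's formula, in its inequality form for events depending on infinitely many edges [Gri99, Section 2.4], gives
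$$\int_{\lambda_c-t}^{\lambda_c}\mathcal I(\lambda)\,d\lambda\le M(\lambda_c,h)\le\mu .$$
Each edge is examined at most once, and $p_e\le\lambda J_e$. Hence $\mathbb E_\lambda\sum_ip_i(1-p_i)I_i\le\lambda\,\mathcal I(\lambda)$.

By orthogonality of martingale increments,
$$\mathbb E_\lambda f^2=M^2+\mathbb E_\lambda\sum_ip_i(1-p_i)I_i^2 .$$
We split the sum into three parts.

- The steps with $I_i\le\mu r^{-\eta}$ contribute at most $\mu r^{-\eta}\lambda\,\mathcal I(\lambda)$.
- The other steps with $|K_{i-1}|\le r^D$ contribute at most $\mu^2r^{\kappa/2}$, by Proposition 2.2 and Lemma 2.1.
- Once $|K_i|>r^D$, we know that $f\in[1-e^{-n^2},1]$. So all later steps contribute at most $e^{-2n^2}$, which is at most $\mu^2$ for large $n$.

Average over $\lambda\in[\lambda_c-t,\lambda_c]$, and use that $\mathbb E_\lambda f^2$ increases with $\lambda$. For large $n$, this gives
$$\mathbb E_{\lambda_c-t}f^2\le\lambda_c\,\mu^2r^{-\eta}/t+3\mu^2r^{\kappa/2}\le r^{-\kappa-\eta/3}.$$

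Let $u=r^{-\eta/6}$. If $h|K|\le u$, then $f\le(h|K|)\wedge u$. Otherwise $f\ge u/2$, and so $f\le2f^2/u$. By (1.2),
$$M(\lambda_c-t,h)\le Cu^{\alpha/D}h^{\kappa/D}+2r^{-\kappa-\eta/6},$$
which is at most $r^{-\kappa-\eta'}$ for large $n$. ∎

The second step is Vanneuville's stochastic comparison [Van23]. We include the short proof for our weighted setting. Let $C_0=\exp(\lambda_c\sup_eJ_e)<\infty$.

**Lemma 5.2.** *Let $\lambda\le\lambda_c$, suppose that $M=M(\lambda,h)\le1/(2C_0)$, and put $\lambda'=\lambda(1-C_0M)$. Then*
$$\chi(\lambda')\le2M/h,\qquad \mathbb P_{\lambda'}(|K|\ge m)\le2e^{-hm}.$$

**Proof.** Condition $\mathbb P_\lambda$ on $K$ containing no green vertex. By Lemma 2.1, the conditional probability that $\omega_i=1$, given $\mathcal F_{i-1}$, is then
$$p_i\,\frac{\mathbb E[1-f\mid\mathcal F_{i-1},\,\omega_i=1]}{\mathbb E[1-f\mid\mathcal F_{i-1}]}\ge p_i\Big(1-\frac{I_i}{\mathbb E[1-f\mid\mathcal F_{i-1},\,\omega_i=0]}\Big)\ge p_i(1-M).$$
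For every edge $e$, we also have
$$e^{-\lambda'J_e}-e^{-\lambda J_e}\ge(\lambda-\lambda')J_e/C_0=M\lambda J_e\ge Mp_e .$$
So $p_i(1-M)$ is at least the probability that $e_i$ is open at parameter $\lambda'$.

Generate the conditioned exploration and percolation at $\lambda'$ from the same uniform labels. Every edge that the exploration finds closed is closed at $\lambda'$. The exploration examines all edges leaving its final cluster, so this cluster contains the cluster of the origin at $\lambda'$. Thus, for every nonnegative increasing $F$,
$$\mathbb E_{\lambda'}F(|K|)\le\frac{\mathbb E_\lambda\big[F(|K|)\,e^{-h|K|}\big]}{1-M}.$$
Take $F(x)=\mathbf 1\{x\ge m\}$, and then $F(x)=x$, using $ze^{-z}\le1-e^{-z}$. ∎

**Proof of Theorem 1.3.** Apply Lemma 5.2 at the parameters supplied by Lemma 5.1, and note that $\eta'<\eta/2$. For all large $r=L^n$ and all $\lambda\le\lambda_c-Cr^{-\kappa-\eta'}$, we obtain
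$$\chi(\lambda)\le2r^{\alpha},\qquad \mathbb P_\lambda(|K|\ge m)\le2\exp(-r^{-D}m).$$
Given a small $t>0$, choose the least $n$ with $Cr^{-\kappa-\eta'}\le t$. Then $r\le C't^{-1/(\kappa+\eta')}$, so that
$$\chi(\lambda_c-t)\le Ct^{-\alpha/(\kappa+\eta')},\qquad \mathbb P_{\lambda_c-t}(|K|\ge m)\le2\exp\big(-c\,t^{D/(\kappa+\eta')}m\big).$$
Since $\alpha/\kappa=\delta-1$ and $D/\kappa=\delta$, the theorem follows. ∎
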